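\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact saturation level of modulation instability\\ in the Alber equation}
\author{Claude}
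\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Alber equation describes the second moments of a random unidirectional sea. When the background spectrum is unstable, small inhomogeneities grow into regions of increased variance, where rogue waves are more likely. We determine how large the variance can become. With a spectrum of variance $\rho_0$ we associate two numbers $N_\pm$, the values of a moment problem posed on its unstable modes. For an open dense class of spectra, every solution of the nonlinear equation that starts close to the background has variance between $\rho_0-N_--o(1)$ and $\rho_0+N_++o(1)$, at all points and for all times. No spatial decay is required. Both levels are reached by a Baire-generic Schwartz perturbation, however small. The proof combines a maximum principle for the Lax operator with a convex duality between its barriers and exact breather solutions. Near a long-wave stability threshold we obtain the universal law $N_\pm\sim X_0^2/8$, where $X_0$ is the unstable bandwidth. For Gaussian spectra with instability parameter $B$, the largest amplification of the variance behaves like $1+\frac32(B-1)$ as $B\to1^+$ and like $\pi B/2$ as $B\to\infty$.
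\end{abstract}

\tableofcontents

\section{Introduction}

The Alber equation \cite{Alber}, written for the two-point correlation of the wave envelope and in normalised units, reads
\begin{equation}\label{eq:alber}
i\partial_t\gamma+(\partial_x^2-\partial_y^2)\gamma+2\big[\rho(x,t)-\rho(y,t)\big]\gamma=0,\qquad \rho(x,t)=\gamma(x,x,t),
\end{equation}
with $x,y\in\R$. It comes from the focusing cubic nonlinear Schr\"odinger equation (NLS) through a Gaussian closure, and $\rho$ is the local variance of the envelope. Every power spectrum $P\ge0$ gives a stationary homogeneous solution
\[
\gamma_P(x,y)=\int_\R P(\xi)e^{i\xi(x-y)}d\xi,\qquad \rho_0=\int_\R P(\xi)d\xi .
\]
We consider initial data $\gamma_P+Q$ and write $n=\rho-\rho_0$.

If $P$ is narrow or energetic enough, small inhomogeneities $Q$ grow exponentially. This is the modulation instability of random seas. Within the closure, the probability of a high wave at $(x,t)$ depends exponentially on $1/\rho(x,t)$. So the practical meaning of the instability depends on a quantity that linear theory cannot give, the largest value that $\rho$ ever takes.

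Athanassoulis, Athanassoulis, Ptashnyk and Sapsis \cite{AAPS} proved local well-posedness and linear Landau damping, and turned the stability condition into a test of Penrose type \cite{Penrose}. They found that unstable sea states are rare but do occur, and they argued heuristically that the passage from stability to instability should be gradual. The nonlinear stage has been studied numerically. Recurrent solutions were computed in \cite{SRA,Ribal}. The Monte Carlo study of Athanassoulis, Karakatsani and Kyza \cite{AKK} found that the maximum amplitude depends mainly on the background and not on the initial inhomogeneity, and that it is small for weak instabilities.

On the rigorous side, Athanassoulis \cite{A26} proved global well-posedness on the torus. His a priori bound uses the total mass and energy, which are infinite on the line. Work on related Hartree equations on the whole space concerns defocusing interactions or stable backgrounds, see e.g.\ \cite{LS,CHP,BHS}. More is known for the deterministic NLS. Biondini and Mantzavinos \cite{BM} found the long-time behaviour of a class of localised perturbations of a plane wave, and maximal amplitudes are known within families of exact solutions \cite{BT,ZLY}. We know of no earlier result that determines the maximal amplitude for an unstable continuous spectrum.

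Here we determine it. Theorem \ref{thm:main} shows that, in the limit of small perturbations, $n$ ranges exactly from $-N_-(P)$ to $N_+(P)$. These two numbers depend only on the set of unstable modes, and a generic perturbation reaches both. This gives a rigorous form to the observations of \cite{AKK}. Theorem \ref{thm:eval} evaluates $N_\pm$ by a conformal map and gives the law of the gradual transition anticipated in \cite{AAPS}.

The proof uses integrability. Equation \eqref{eq:alber} is a Manakov system \cite{Manakov} with infinitely many components, as considered by Zakharov \cite{Zakharov}. We write its Lax operator in the form known from the constrained KP hierarchy \cite{KSS}. The symbol of that operator is the function whose conformal properties were used by Gibbons and Tsarev \cite{GT} for the Benney equations. Our breathers come from the classical binary Darboux transformation \cite{MS}, with a self-consistency condition of the kind found in \cite{DMKM}. The new ingredients are a maximum principle for the Lax operator, and the fact that the best barrier and the highest breather solve dual linear programmes.

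Section \ref{sec:prelim} sets up the notation and defines $N_\pm$, and Section \ref{sec:main} states the results. Global solutions are constructed in Section \ref{sec:global} and breathers in Section \ref{sec:breathers}. Sections \ref{sec:proofmain} and \ref{sec:proofeval} contain the proofs of Theorems \ref{thm:main} and \ref{thm:eval}. Section \ref{sec:app} treats Gaussian spectra and the consequences for rogue waves.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

A \emph{spectrum} is a nonnegative function $P\in\Sch(\R)$. We write $\C_+$ for the open upper half-plane, $D=-i\partial_x$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Operators on $L^2(\R)$ are identified with their kernels, and $\imag T=(T-T^*)/2i$. For a finite positive measure $\nu$ on $\R$ we set
\[
|\nu|=\nu(\R),\qquad \Cau[\nu](k)=\int_\R\frac{d\nu(\xi)}{\xi-k},\quad k\in\C_+ .
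\]

\begin{definition}[Initial data]
$\Y$ is the space of smooth Hermitian kernels $g$ such that
\[
\|g\|_m=\max_{a,b\le m}\ \sup_{x,y}\ \langle x-y\rangle^2|\partial_x^a\partial_y^bg(x,y)|<\infty\qquad\forall m\in\N .
\]
$\Y_+$ consists of those $g\in\Y$ that are nonnegative as operators, as every correlation function is.
\end{definition}

No decay along the diagonal is imposed, so $\Y$ contains $\gamma_P$ as well as localised, periodic and quasi-periodic inhomogeneities. Let $g^+(x,y)=\one_{y>x}\,g(x,y)$. By Schur's test and the identity $[\partial,g^+]=((\partial_x+\partial_y)g)^+$,
\begin{equation}\label{eq:schur}
\|g\|_{H^{-m}\to H^m}+\|g^+\|_{H^m\to H^m}\le C_m\|g\|_m .
\end{equation}
Let $\X$ be the space of bounded operators $H^{-2}\to H^2$. A \emph{solution} of \eqref{eq:alber} is a locally bounded, weakly continuous, Hermitian function $t\mapsto\gamma(t)\in\X$ that satisfies $i\partial_t\gamma=[-\partial_x^2-2\rho,\gamma]$ in Duhamel form.

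A bounded operator $T$ is \emph{triangular} if $\one_{(x,\infty)}T\one_{(-\infty,x)}=0$ for all $x$, that is, if its kernel is supported in $\{y\ge x\}$. Triangular operators form a closed unital algebra. By the Paley--Wiener theorem this algebra contains $m(D)$ whenever $m$ is bounded and holomorphic in $\C_+$.

\subsection{Reformulation of the problem and heuristics}

For a spectrum $P$ define
\[
\Lambda(k)=k+\Cau[P](k)=k+i\int_0^\infty e^{iks}\gamma_P(0,s)\,ds .
\]
This function is smooth on $\overline{\C_+}$, and $\imag\Lambda(\xi)=\pi P(\xi)$ on $\R$. Integration by parts shows that $\Cau[P]$ has a differentiable asymptotic expansion in powers of $1/k$ on $\overline{\C_+}$, starting with $-\rho_0/k$. We write
\[
\Omega=\Lambda(\C_+),\qquad \Gamma=\Lambda(\R),\qquad K=\Omega\cup\Gamma=\overline\Omega\subset\overline{\C_+}.
\]
The divided difference
\[
\Delta(k,k')=\frac{\Lambda(k)-\Lambda(k')}{k-k'}=1+\int_\R h_{k,k'}(\xi)P(\xi)\,d\xi,\qquad h_{k,k'}(\xi)=\frac1{(\xi-k)(\xi-k')},
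\]
extends continuously to $\overline{\C_+}\times\overline{\C_+}$ and tends to $1$ as $|k|+|k'|\to\infty$.

\begin{definition}[Unstable modes]
$\U$ is the set of pairs $(k,k')\in\C_+^2$ with $k'-k\in(0,\infty)$ and $\Delta(k,k')=0$. The spectrum is unstable if $\U\ne\emptyset$.
\end{definition}

This is Alber's eigenvalue relation. The pair $(k,k')$ corresponds to a solution of the linearised equation with $n=e^{i(Xx-\omega t)}$, where $X=k'-k$ and $\omega=k'^2-k^2$. Its growth rate is $2X\imag k$.

\begin{definition}[Saturation levels]\label{def:N}
Let $\M_\pm$ be the set of finite positive measures $\nu$ on $\R$ with
\[
\int_\R\frac{d\nu(\xi)}{(\xi-k)(\xi-k')}=\pm1\qquad\forall (k,k')\in\U .
\]
We set $N_\pm=N_\pm(P)=\inf\{|\nu|:\nu\in\M_\pm\}$.
\end{definition}

Thus $N_-$ is the least variance of a spectral measure that has all the unstable modes of $P$. Likewise $N_+$ is the least variance of one that has all these modes for the \emph{defocusing} equation.

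To see why these numbers matter, consider
\begin{equation}\label{eq:lax}
\Lax(t)=D+i\gamma(t)^+,\qquad\text{so that}\qquad \gamma(t)=2\imag\Lax(t).
\end{equation}
For the background, $\Lax=\Lambda(D)$. We will show that $\Lax$ evolves by unitary conjugation, and hence so does $2\imag F(\Lax)$ for rational $F$. If $F$ has no poles in $K$ and $F(\lambda)\sim-a/\lambda$ at infinity, the kernel of $2\imag F(\Lax)$ turns out to equal $a$ on the whole diagonal. So an initial inequality $\gamma\le2\imag F(\Lax)$ forces $\rho\le a$ for all time. At the background this inequality says that $F\circ\Lambda=\Cau[P]+\Cau[\nu]$ with $\nu\ge0$. Then $\nu\in\M_+$ and $a=\rho_0+|\nu|$.

To pass from an arbitrary $\nu$ to a rational $F$ we need a mild geometric condition.

\begin{definition}[Regular and single-loop spectra]\label{def:reg}
$P$ is \emph{regular} if every point of $K$ has a neighbourhood $O$ and a direction $e\in\C$ such that $(K\cap O)+\delta e\subset\Omega$ for all small $\delta>0$.

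$P$ is \emph{single-loop} if it is unstable, $\Lambda'\ne0$ on $\R$, and the curve $\Lambda|_\R$ has exactly one self-intersection $\Lambda(\xi_-)=\Lambda(\xi_+)$, $\xi_-<\xi_+$, which is transversal.
\end{definition}

By Lemma \ref{lem:generic}, the regular spectra contain an open dense set. They include all single-loop spectra and all spectra that are stable in the sense of \cite{AAPS}. Every unstable Gaussian spectrum is single-loop.

\section{Main results}\label{sec:main}

\begin{theorem}[Global solutions with uniform bounds]\label{thm:global}
For every $\gamma_0\in\Y_+$, equation \eqref{eq:alber} has a unique global solution with $\gamma(0)=\gamma_0$. It is nonnegative and smooth, and
\[
\sup_{x,y,t\in\R}|\partial_x^a\partial_y^b\gamma(x,y,t)|\le C(m,\|\gamma_0\|_{m+1})\qquad\text{for }a,b\le m .
\]
For each $t$ the map $\gamma_0\mapsto\gamma(t)$ is continuous from $\Y_+$ to $\X$.
\end{theorem}

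This is proved in Section \ref{sec:global}. For the next statement let $\Sch_P=\{Q\in\Sch(\R^2):\gamma_P+Q\in\Y_+\}$. It is a closed convex subset of $\Sch(\R^2)$ that contains $0$.

\begin{theorem}[Exact saturation levels]\label{thm:main}
Let $P$ be a spectrum, and let $n=\rho-\rho_0$ for the solution with initial data $\gamma_P+Q\in\Y_+$.
\begin{enumerate}
\item[(A).] If $P$ is regular, then for every $\eta>0$ there is $\epsilon>0$ such that $\|Q\|_1\le\epsilon$ implies
\[
-N_--\eta\le n(x,t)\le N_++\eta\qquad\forall x,t\in\R .
\]
\item[(B).] For every $P$, and for all $Q$ in a dense $G_\delta$ subset of $\Sch_P$,
\[
\limsup_{t\to+\infty}\ \sup_x n(x,t)\ge N_+,\qquad \liminf_{t\to+\infty}\ \inf_x n(x,t)\le-N_- .
\]
\end{enumerate}
In particular, if $P$ is regular and $Q\to0$ within this $G_\delta$ set, then $\sup_{x,t}n\to N_+$ and $\inf_{x,t}n\to-N_-$.
\end{theorem}

The proof occupies Section \ref{sec:proofmain}.

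\begin{theorem}[Evaluation of the saturation levels]\label{thm:eval}\
\begin{enumerate}
\item[(A).] If $\U=\emptyset$ then $N_\pm=0$. Otherwise $N_\pm\ge\sup_{\U}(\imag k)^2>0$. Moreover $N_-\le\rho_0$, and for all $c\in\R$ and $r>0$,
\begin{equation}\label{eq:explicit}
\rho_0+N_+\le\sup_{\xi\in\R}\frac{\pi P(\xi)}{\pi P(\xi)+r}\,|\Lambda(\xi)-c+ir|^2<\infty .
\end{equation}
\item[(B).] Let $P$ be single-loop, $J=(\xi_-,\xi_+)$ and $X_0=\xi_+-\xi_-$. The unstable wavenumbers are exactly $0<X<X_0$. There is a conformal map $\varphi$ of $\Omega$ onto $\C_+$ such that $G=\varphi\circ\Lambda$ satisfies $G(k)=k+O(1/k)$, and
\[
N_-=\frac1\pi\int_J\imag G(\xi)\,d\xi,\qquad
N_++N_-=\inf\Big\{|\mu|:\ \mu\ge0,\ \int_\R\frac{d\mu(s)}{|s-G(\xi)|^2}\ge1\ \ \forall\xi\in J\Big\}.
\]
In particular,
\begin{equation}\label{eq:sandwich}
\sup_J(\imag G)^2\le N_++N_-\le\inf_{s\in\R}\ \sup_J|G-s|^2 .
\end{equation}
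\item[(C).] Let single-loop spectra $P_j$ converge in $\Sch(\R)$ to a threshold spectrum $P_*$. By this we mean that $\Lambda_*$ is injective on $\R$, that $\Lambda_*'$ has exactly one real zero $\xi_*$, and that $P_*''(\xi_*)\ne0$. Then $X_0(P_j)\to0$ and
\[
N_\pm(P_j)=\frac{X_0(P_j)^2}{8}\,\big(1+o(1)\big).
\]
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:proofeval} and applied in Section \ref{sec:app}.

\begin{remark}[Normalisation]
The equation in \cite{AAPS} has coefficients $p,q$, with $pq>0$ for ocean waves. It becomes \eqref{eq:alber} when time is multiplied by $p/2$ and the correlation by $q/p$. A spectrum $S$ in the conventions of that paper corresponds to $P(\xi)=\frac{q}{2\pi p}S(\frac{\xi}{2\pi})$. The stability condition used there says that $|\Delta(k,k+X)|$ is bounded below for $k\in\C_+$ and $X\in\R$.
\end{remark}

\section{Global solutions for the Alber equation}\label{sec:global}

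\subsection{Local solutions and the Lax operator}

Let $g\in\X$. Since $\delta_y,\delta_y'\in H^{-2}$, the derivatives $\partial_x^a\partial_y^bg$ with $a,b\le1$ are bounded and continuous, and $\partial_x^2g$ and $\partial_x^2\partial_yg$ belong to $L^\infty_yL^2_x$. The Sobolev inequality in $y$ then bounds the trace of $\partial_x^2g$ on the diagonal in $L^2$ of every unit interval. The same holds for $\partial_y^2g$. Thus $\rho_g(x)=g(x,x)$ has $\rho_g,\rho_g'\in L^\infty$ and $\rho_g''$ uniformly locally in $L^2$. Multiplication by $\rho_g$ is therefore bounded on $H^{\pm2}$, and
\begin{equation}\label{eq:bilinear}
\|[\rho_g,\tilde g]\|_\X\le C\|g\|_\X\|\tilde g\|_\X .
\end{equation}
The free evolution is isometric on $\X$. So the contraction principle gives a unique local solution, which continues for as long as $\|\gamma(t)\|_\X$ stays bounded.

Let $U(t)$ be the propagator from time $0$ of
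\begin{equation}\label{eq:lin}
i\partial_t\psi+\partial_x^2\psi+2\rho\psi=0 .
\end{equation}
It is unitary on $L^2$, and bounded and invertible on $H^s$ for $|s|\le2$. Uniqueness for the linear problem gives $\gamma(t)=U(t)\gamma_0U(t)^*$, so $\gamma(t)\ge0$.

\begin{lemma}[Lax evolution]\label{lem:lax}
Let $\gamma_0\in\Y_+$. On the interval of existence, $\gamma(t)^+$ is bounded on $L^2$, locally uniformly in $t$. The operator \eqref{eq:lax}, with domain $H^1$, satisfies $\Lax(t)=U(t)\Lax(0)U(t)^*$.
\end{lemma}

\begin{proof}
The kernel $\gamma$ is $C^1$ in $(x,y)$, so in the sense of distributions
\[
\big(i\partial_t+\partial_x^2-\partial_y^2+2\rho(x)-2\rho(y)\big)\gamma^+=-2\,\partial_x\rho(x)\,\delta(x-y).
\]
Let $\phi,\psi$ be $H^2$ solutions of \eqref{eq:lin} that belong to $C_c^\infty$ at time $t$. Test the identity on $[0,t]$ against $\chi(x/R)\chi(y/R)\overline{\phi(x)}\psi(y)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Since $\gamma\in L^\infty_xL^2_y$, the $L^2$ norm of $\gamma^+$ on the support of the cutoff is $O(R^{1/2})$. The terms with derivatives of the cutoff are therefore $O(R^{-1/2})$. Letting $R\to\infty$ gives
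\[
\langle\gamma(t)^+\psi(t),\phi(t)\rangle=\langle\gamma_0^+\psi(0),\phi(0)\rangle+2i\int_0^t\langle\partial_x\rho\,\psi,\phi\rangle\,ds .
\]
This proves boundedness, and the identity extends to all $H^2$ solutions. A direct computation gives $\frac d{dt}\langle D\psi,\phi\rangle=2\langle\partial_x\rho\,\psi,\phi\rangle$. Hence $\langle\Lax\psi,\phi\rangle$ is constant in time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Choose any factorisation $\gamma_0=AA^*$, where $A$ maps a Hilbert space $\mathcal H$ to $L^2$. By \eqref{eq:schur}, $\|A\|_{\mathcal H\to H^m}^2\le C_m\|\gamma_0\|_m$. Define $u(x,t)\in\mathcal H^*$ by $u(x,t)f=(U(t)Af)(x)$. Then
\begin{equation}\label{eq:vector}
\gamma(x,y,t)=\langle u(x,t),u(y,t)\rangle,\qquad i\partial_tu+\partial_x^2u+2|u|^2u=0 .
\end{equation}
We claim that, with constants depending only on $m$ and $\|\gamma_0\|_{m+1}$,
\begin{equation}\label{eq:unif}
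\|U(t)\psi_0\|_{W^{m,\infty}}\le C\|\psi_0\|_{H^{m+1}},\qquad \|u(t)\|_{W^{m,\infty}}\le C .
\end{equation}
The second bound follows from the first with $\psi_0=Af$. Put $\psi=U(t)\psi_0$. Since $\gamma\ge0$,
\[
2\imag\int_x^\infty(\Lax\psi)\overline\psi\,dy=|\psi(x)|^2+\langle\gamma\one_{(x,\infty)}\psi,\one_{(x,\infty)}\psi\rangle\ge|\psi(x)|^2 .
\]
By Lemma \ref{lem:lax} the left side is at most $2\|\Lax(0)\psi_0\|_{L^2}\|\psi_0\|_{L^2}$. This proves the case $m=0$.

Assume \eqref{eq:unif} for some $m$. Lemma \ref{lem:lax} gives
\[
\partial_x\psi=iU(t)\Lax(0)\psi_0+\gamma^+\psi,\qquad (\gamma^+\psi)(x)=u(x)\Psi(x),\qquad \Psi(x)=(U(t)A)^*\one_{(x,\infty)}\psi .
\]
Here $|\Psi|\le C\|\psi_0\|_{L^2}$ and $\Psi'=-\psi u^*$, where $u^*\in\mathcal H$ represents $u$. By the induction hypothesis and \eqref{eq:schur}, both terms of $\partial_x\psi$ are bounded in $W^{m,\infty}$ by $C\|\psi_0\|_{H^{m+2}}$. This proves the claim.

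In particular $\rho$ is bounded in $W^{2,\infty}$. Hence $\|U(t)\|_{H^2\to H^2}\le Ce^{C|t|}$, and the solution is global. The bounds and smoothness follow from \eqref{eq:vector} and \eqref{eq:unif}. Continuous dependence follows from \eqref{eq:bilinear} and Gronwall's inequality. \qed

\subsection{Dependence on distant data}

\begin{lemma}[Approximate locality]\label{lem:local}
Let $\gamma_1,\gamma_2$ be solutions with initial data in a subset of $\Y_+$ that is bounded in every norm $\|\cdot\|_m$. Let $I=[x_0-L,x_0+L]$ with $L\ge1$, and let $\tau$ be the trace norm of $\one_I(\gamma_1(0)-\gamma_2(0))\one_I$. Then for all $m\in\N$ and $t\ge0$,
\[
|\rho_1(x_0,t)-\rho_2(x_0,t)|^3\le C_me^{C_*t}(\tau+L^{-m}),
\]
where $C_*$ does not depend on $m$.
\end{lemma}

\begin{proof}
We first choose compatible factorisations. Write $\one_I\gamma_j(0)^{1/2}=S_jW_j$ in polar form, with $S_j=(\one_I\gamma_j(0)\one_I)^{1/2}$ and $W_j:L^2(\R)\to L^2(I)$ a partial isometry. The map $V_jf=(W_jf,f-W_j^*W_jf)$ is an isometry into $\mathcal H=L^2(I)\oplus L^2(\R)$. Put $A_j=\gamma_j(0)^{1/2}V_j^*$. Then $A_jA_j^*=\gamma_j(0)$ and $\one_IA_j(f_1,f_2)=S_jf_1$. Let $w=u_1-u_2$ be the difference of the corresponding solutions of \eqref{eq:vector}. By Theorem \ref{thm:PS},
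\[
\int_I|w(x,0)|^2dx=\|S_1-S_2\|_{HS}^2\le\tau .
\]
Let $\ell=\sqrt L$, $\theta(x)=\operatorname{sech}((x-x_0)/\ell)$ and $E(t)=\|\theta w\|_{L^2}^2$. By \eqref{eq:vector} and \eqref{eq:unif},
\[
E(0)\le\tau+C\ell e^{-2\ell},\qquad E'\le CE+4\ell^{-1}E^{1/2}\|\partial_x(\theta w)\|_{L^2}.
\]
For every $j\ge1$, Plancherel's theorem and \eqref{eq:unif} give
\[
\ell^{-1}\|\partial_x(\theta w)\|_{L^2}\le E^{1/2}+\ell^{-j}\|\partial_x^j(\theta w)\|_{L^2}\le E^{1/2}+C_j\ell^{1/2-j}.
\]
So $E'\le C_*E+C_j'\ell^{1-2j}$, and we apply Gronwall's inequality. Finally $w$ is bounded and Lipschitz in $x$, so $|w(x_0,t)|^3\le CE(t)$.
\end{proof}

\section{Unstable modes and breathers}\label{sec:breathers}

\subsection{The extremal problem and its dual}

The unstable modes are only some of the pairs with $\Lambda(k)=\Lambda(k')$, but they control all such pairs.

\begin{lemma}[Functions of $\Lambda$]\label{lem:factor}
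Let $\Phi$ be holomorphic on $\C_+$, with $\Phi(k)=\Phi(k')$ for all $(k,k')\in\U$. Then $\Phi=F\circ\Lambda$ with $F$ holomorphic on $\Omega$. In particular:
\begin{enumerate}
\item[(i)] $\U=\emptyset$ if and only if $\Lambda$ is injective on $\C_+$;
\item[(ii)] a finite measure $\nu\ge0$ lies in $\M_\pm$ if and only if $\Cau[P]\pm\Cau[\nu]$ is a holomorphic function of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero set of $\Delta$ in $\C_+^2$ is empty or a bounded analytic curve. Let $\Sigma$ be the normalisation of one of its irreducible components. It is a connected noncompact Riemann surface, mapped properly into $\C_+^2$ by $(k,k')$. Therefore $\min(\imag k,\imag k')$ tends to $0$ at infinity on $\Sigma$.

If $\imag(k-k')$ did not take both signs, this minimum would be a positive harmonic function vanishing at infinity, contrary to the maximum principle. So the set $\{\imag k=\imag k'\}$ disconnects $\Sigma$, and it has an accumulation point. On this set either $k=k'$, or one of $(k,k')$ and $(k',k)$ lies in $\U$. Hence $\Phi(k)-\Phi(k')$ vanishes on it, and therefore on all of $\Sigma$.

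Thus $\Phi$ is constant on the fibres of $\Lambda$. The function $F$ is continuous because $\Lambda$ is open. It is holomorphic by the inverse function theorem and, at critical points of $\Lambda$, the removable singularity theorem. For (i) take $\Phi(k)=k$. For (ii) note that $\Cau[\nu](k)-\Cau[\nu](k')=(k-k')\int h_{k,k'}d\nu$, and that $\int h_{k,k'}P=-1$ on $\U$.
\end{proof}

\begin{lemma}[First bounds]\label{lem:bounds}
Part (A) of Theorem \ref{thm:eval} holds.
\end{lemma}

\begin{proof}
If $\U=\emptyset$ then $0\in\M_\pm$. The lower bound follows from $|h_{k,k'}|\le(\imag k)^{-2}$. We have $N_-\le\rho_0$ since $P\,d\xi\in\M_-$. Let $a$ be the supremum in \eqref{eq:explicit} and $\Phi=-a/(\Lambda-c+ir)$. This function is bounded, and $\imag\Phi\ge\pi P$ on $\R$. By Theorem \ref{thm:herglotz}, $\Phi-\Cau[P]=\Cau[\nu]$ with $\nu\ge0$ and $|\nu|=a-\rho_0$. By Lemma \ref{lem:factor}, $\nu\in\M_+$.
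\end{proof}

Let $\mathcal E\subset C_0(\R)$ be the real vector space of finite sums
\begin{equation}\label{eq:h}
h=2\real\sum_{j=1}^Nz_jh_{k_j,k_j'},\qquad z_j\in\C,\quad (k_j,k_j')\in\U .
\end{equation}
By the definition of $\U$,
\begin{equation}\label{eq:moment}
\int_\R hP\,d\xi=-2\real\sum_jz_j=-\lim_{\xi\to\infty}\xi^2h(\xi)\qquad\forall h\in\mathcal E .
\end{equation}

\begin{lemma}[Duality]\label{lem:dual}
$N_\pm=\sup\big\{\pm\int hP\,d\xi:\ h\in\mathcal E,\ h\ge-1\big\}$. The supremum is unchanged if we require that $h>-1$, that all $z_j\ne0$, and that the $2N$ points $k_j,k_j'$ are distinct.
\end{lemma}

\begin{proof}
Call the supremum $S_\pm$. For $\nu\in\M_\pm$ and $h\ge-1$ in $\mathcal E$ we have $\pm\int hP=-\int h\,d\nu\le|\nu|$. So $0\le S_\pm\le N_\pm<\infty$.

By homogeneity, $\pm\int hP\le S_\pm\sup(-h)$ on $\mathcal E$. The right side is sublinear on real $C_0(\R)$, so the Hahn--Banach theorem extends the functional with the same bound. The extension is nonpositive on nonnegative functions. It therefore equals $h\mapsto-\int h\,d\nu$ with $\nu\ge0$ and $|\nu|\le S_\pm$. Restricting to $\mathcal E$ shows that $\nu\in\M_\pm$.

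For the last statement, drop the zero terms and multiply $h$ by a number slightly below $1$. By Hurwitz's theorem for $k\mapsto\Delta(k,k+X)$, each mode is a limit of other modes with nearby $X$. The fibres of $\Lambda$ are discrete, so a small displacement of the modes makes the values $\Lambda(k_j)$ distinct. This changes $h$ by a uniformly small amount.
\end{proof}

\subsection{Breathers with a prescribed local spectrum}

We now show that each competitor $h$ in the dual problem is realised by an exact solution.

\begin{lemma}[Breathers]\label{lem:breather}
Let $h>-1$ be as in \eqref{eq:h}, with all $z_j\neq0$ and distinct points $k_j,k_j'$. There is a solution of \eqref{eq:alber} of the form
\begin{equation}\label{eq:breather}
\gamma^h(x,y,t)=\int_\R P(\xi)\,\big(1+b(x,t,\xi)\big)\overline{\big(1+b(y,t,\xi)\big)}\,e^{i\xi(x-y)}d\xi
\end{equation}
with $n(0,0)=\int hP\,d\xi$. For some $\sigma>0$, the function $b$ and all its derivatives are $O(e^{\sigma t})$ as $t\to-\infty$, uniformly in $x$ and $\xi$.
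\end{lemma}

\begin{proof}
\emph{Step 1: the Darboux transformation.} Let $e_k=e^{ikx-ik^2t}$ and $S=i\partial_t+\partial_x^2$. For constants $c_j$ to be chosen, let $\phi$ be the row vector with entries $\phi_j=e_{k_j}+c_je_{k_j'}$. For $\xi\in\R$ define
\[
M=\int_x^\infty\phi^*\phi\,dy,\quad m_\xi=\int_x^\infty\phi^*e_\xi\,dy,\quad \zeta=\phi M^{-1},\quad \kappa=\zeta\phi^*,\quad \psi_\xi=e_\xi-\zeta m_\xi .
\]
The Gram matrix $M$ is positive definite and $\kappa$ is real. From $S\phi=0$ and $Se_\xi=0$ we get
\[
M_x=-\phi^*\phi,\qquad SM=-2\phi_x^*\phi,\qquad \partial_xm_\xi=-\phi^*e_\xi,\qquad Sm_\xi=-2\phi_x^*e_\xi .
\]
Applying $S$ to $\zeta M=\phi$ gives $S\zeta=2\kappa_x\zeta$. Then $S(\zeta m_\xi)=2\kappa_x(\zeta m_\xi-e_\xi)$, that is,
\begin{equation}\label{eq:darboux}
S\psi_\xi=2\kappa_x\psi_\xi .
\end{equation}

\emph{Step 2: self-consistency.} Put $f(\xi)=\psi_\xi/e_\xi$. This quantity depends on $(x,t)$ only through the numbers $c_j(x,t)=c_je_{k_j'}/e_{k_j}$, so we may compute at $x=t=0$. Let
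\[
v(y)=\phi(y)M(0)^{-1}\phi(0)^*=\sum_j\big(\alpha_je^{ik_jy}+\alpha_j'e^{ik_j'y}\big),\qquad \alpha_j'=c_j\alpha_j .
\]
This is the unique element of the span of the $\phi_j$ with $\int_0^\infty\overline v\phi_j\,dy=\phi_j(0)$ for all $j$. We have
\begin{equation}\label{eq:f}
f(\xi)=1-\int_0^\infty\overline{v(y)}e^{i\xi y}dy,\qquad f^\#(\xi):=\overline{f(\overline\xi)}=1+i\sum_j\Big(\frac{\alpha_j}{\xi-k_j}+\frac{\alpha_j'}{\xi-k_j'}\Big).
\end{equation}
The conditions that characterise $v$ become
\begin{equation}\label{eq:repro}
f(k_j)+c_jf(k_j')=0,\qquad j=1,\dots,N .
\end{equation}
So the residues $i\alpha_jf(k_j)$ and $i\alpha_j'f(k_j')$ of $ff^\#$ at $k_j$ and $k_j'$ are opposite. The rational function $ff^\#$ is real on $\R$, tends to $1$ at infinity, and has no other poles in $\C_+$. Hence $|f|^2-1\in\mathcal E$.

Next, $v(0)=\kappa$ and $\kappa_x=2\real v'(0)+\kappa^2$. Integration by parts in \eqref{eq:f} gives
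\[
f=1-\frac{i\kappa}\xi+\frac{\overline{v'(0)}}{\xi^2}+O(\xi^{-3}),\qquad |f|^2=1+\frac{\kappa_x}{\xi^2}+O(\xi^{-3}).
\]
By \eqref{eq:moment}, $\int P|\psi_\xi|^2d\xi=\rho_0-\kappa_x$. Together with \eqref{eq:darboux}, this shows that $\gamma^h=\int P\,\psi_\xi(x)\overline{\psi_\xi(y)}\,d\xi$ satisfies \eqref{eq:alber}. It is a smooth function of $t$ with values in $\Y_+$, hence a solution.

\emph{Step 3: choice of the $c_j$.} The rational function $1+h$ is positive on $\R$. Its numerator is therefore the squared modulus of a monic polynomial $p$ of degree $2N$. Thus
\[
1+h=ff^\#,\qquad f(\xi)=\frac{p(\xi)}{\prod_j(\xi-\overline{k_j})(\xi-\overline{k_j'})}.
\]
Define $\alpha_j$, $\alpha_j'$ and $v$ by \eqref{eq:f}. The residues of $h$ at $k_j$ and $k_j'$ are nonzero and opposite. So $\alpha_j\ne0$, and \eqref{eq:repro} holds with $c_j=\alpha_j'/\alpha_j$. By uniqueness, this $v$ is the function of Step 2 for these $c_j$. Therefore $\rho(0,0)=\int(1+h)P\,d\xi$.

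\emph{Step 4: the distant past.} We have $c_j(x,t)=c_je^{i(X_jx-\omega_jt)}$ with $X_j$ real and $\imag\omega_j>0$. The function $f$ is smooth in these numbers and in $\xi\in\R\cup\{\infty\}$. When they all vanish, \eqref{eq:f} and \eqref{eq:repro} give $f=\beta:=\prod_j(\xi-k_j)/(\xi-\overline{k_j})$, which has modulus one. Take $b=f/\beta-1$ and $\sigma=\min_j\imag\omega_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\subsection{A maximum principle}

Fix one of the signs $\pm$. A \emph{barrier of level} $a\in\R$ is a rational function $F$ with no poles in $K$ such that, for some $c>0$,
\begin{equation}\label{eq:barrier}
F(\lambda)=-\frac a\lambda+O(\lambda^{-2})\ \text{ at infinity},\qquad \pm\big(\imag F(\lambda)-\imag\lambda\big)\ge c\langle\lambda\rangle^{-2}\ \text{ on }\Gamma .
\end{equation}

\begin{lemma}[Maximum principle]\label{lem:max}
Given a barrier of level $a$, there is $\epsilon>0$ such that $\gamma_P+Q\in\Y_+$ and $\|Q\|_1\le\epsilon$ imply $\pm(a-\rho(x,t))\ge0$ for all $x,t$.
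\end{lemma}

\begin{proof}
\emph{Step 1: an operator inequality.} We have $\Lax(0)=\Lambda(D)+iQ^+$. Let $s$ be a pole of $F$. The function $1/(\Lambda-s)$ is holomorphic on $\C_+$ and bounded by $C\langle k\rangle^{-1}$. So $R_P=(\Lambda(D)-s)^{-1}$ is triangular, and it maps $L^2\to H^1$ and $H^{-1}\to L^2$. For small $\epsilon$, the Neumann series shows that $R(0)=(\Lax(0)-s)^{-1}$ has the same properties. It also shows that $R(0)^j-R_P^j$ has norm $O(\epsilon)$ from $H^{-1}$ to $H^1$, for each $j\ge1$. By \eqref{eq:schur} the same bound holds for $Q$. Partial fractions and \eqref{eq:barrier} now give
\[
\pm\big(2\imag F(\Lax(0))-\gamma(0)\big)\ge(c'-C\epsilon)\langle D\rangle^{-2}\ge0 .
\]
By Lemma \ref{lem:lax}, $R(t)=(\Lax(t)-s)^{-1}$ exists for all $t$, and
\begin{equation}\label{eq:opineq}
\pm\big(2\imag F(\Lax(t))-\gamma(t)\big)\ge0 .
\end{equation}

\emph{Step 2: $R(t)$ is triangular.} On a bounded time interval take $r>|s|+\sup_t\|\gamma(t)^+\|$. Then $R_*(t)=(\Lax(t)+ir)^{-1}$ is triangular, by the Neumann series around $(D+ir)^{-1}$. It is norm continuous in $t$. Indeed $R_*(t)=U(t)R_*(0)U(t)^*$, both $R_*(0)$ and its adjoint map $L^2$ to $H^1$, and $\|U(t)-U(t')\|_{H^1\to L^2}\le C|t-t'|^{1/2}$ by interpolation.

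So $1-(s+ir)R_*(t)$ is a continuous path of triangular operators, with bounded inverses $1+(s+ir)R(t)$. The set of times at which the inverse is triangular is closed, by continuity of inversion. It is open by the Neumann series, and it contains $0$. Hence it is the whole interval.

\emph{Step 3: the diagonal.} The resolvent $R(t)$ maps $L^2\to H^1$ and $H^{-1}\to L^2$. So the powers $R(t)^j$ with $j\ge2$, and also
\[
R(t)-(D+i)^{-1}=(D+i)^{-1}\big(i+s-i\gamma(t)^+\big)R(t),
\]
map $H^{-1}$ to $H^1$. Thus $Z=F(\Lax(t))+a(D+i)^{-1}$ is triangular and maps $H^{-1}$ to $H^1$. Its kernel is continuous and vanishes for $y<x$, so it vanishes on the diagonal. Consequently
\[
2\imag F(\Lax(t))=2a(D^2+1)^{-1}+2\imag Z
\]
has a continuous kernel that equals $a$ on the diagonal. A nonnegative operator with a continuous kernel has a nonnegative diagonal, so \eqref{eq:opineq} finishes the proof.
\end{proof}

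\subsection{Construction of nearly optimal barriers}

\begin{lemma}[Barriers]\label{lem:approx}
If $P$ is regular and $\nu\in\M_\pm$, there are barriers with levels arbitrarily close to $\rho_0\pm|\nu|$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to bounded $\Cau[\nu]$.} Let $\Phi=\Cau[P]\pm\Cau[\nu]$ and $v=\imag\Cau[P]$. Then $0\le v\le v_0:=\pi\|P\|_{L^\infty}$ and $\pm(\imag\Phi-v)\ge0$. For small $\delta>0$ set
\[
\Phi_\delta=(1+2\delta v_0)\frac{\Phi}{1-i\delta\Phi}\quad(\text{sign }+),\qquad
\Phi_\delta=(1-\delta v_0)^2\frac{\Phi}{1+i\delta\Phi}\quad(\text{sign }-).
\]
The denominators have real parts at least $1-\delta v_0$, so $\Phi_\delta$ is bounded. For the sign $+$, put $v_1=\imag\Phi+\delta|\Phi|^2\ge v$. In the two cases we have, respectively,
\[
\imag\frac\Phi{1-i\delta\Phi}\ge\frac{v_1}{1+2\delta v_1}\ge\frac v{1+2\delta v_0},\qquad
\imag\frac\Phi{1+i\delta\Phi}=\frac{\imag\Phi-\delta|\Phi|^2}{|1+i\delta\Phi|^2}\le\frac v{(1-\delta v_0)^2}.
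\]
By Theorem \ref{thm:herglotz}, $\Phi_\delta=\Cau[P]\pm\Cau[\tilde\nu]$ with $\tilde\nu\ge0$, and $|\tilde\nu|\to|\nu|$ as $\delta\to0$. By Lemma \ref{lem:factor}, $\tilde\nu\in\M_\pm$. So we may assume that $\Phi=F\circ\Lambda$ with $F$ bounded and holomorphic on $\Omega$.

\emph{Step 2: the inequality near $\Gamma$.} We have $\pm(\imag F(\Lambda(k))-\imag\Lambda(k))\ge-\imag k$ on $\C_+$. It follows that
\begin{equation}\label{eq:liminf}
\liminf_{\Omega\ni\lambda\to\lambda_0}\pm\big(\imag F(\lambda)-\imag\lambda\big)\ge0\qquad\forall\lambda_0\in\Gamma .
\end{equation}
Indeed, if $\lambda_0=\Lambda(\xi)$ lies in $\Omega$, then $F$ is continuous at $\lambda_0$ and we let $k\to\xi$. If $\lambda_0\notin\Omega$, then all preimages of $\lambda$ approach $\R$ as $\lambda\to\lambda_0$.

\emph{Step 3: local approximations.} Outside a large disc, $K$ is the region above a smooth graph, and $\Lambda$ has a single-valued inverse $k(\lambda)=\lambda+O(1/\lambda)$ there. Choose nonnegative smooth functions $\chi_0,\dots,\chi_l$ with sum $1$ near $K$, as follows. The function $\chi_0$ is supported well outside that disc and equals $1$ near infinity. For $j\ge1$, the function $\chi_j$ has compact support in a neighbourhood as in Definition \ref{def:reg}, with direction $e_j$. Let $\nu_\delta$ be the restriction of $\nu$ to $[-1/\delta,1/\delta]$, and put
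\[
F_0^\delta(\lambda)=\big(\Cau[P]\pm\Cau[\nu_\delta]\big)\big(k(\lambda+i\delta)\big),\qquad F_j^\delta(\lambda)=F(\lambda+\delta e_j),\qquad \tilde F^\delta=\sum_{j=0}^l\chi_jF_j^\delta .
\]
Each $F_j^\delta$ is holomorphic near $K\cap\operatorname{supp}\chi_j$. On bounded sets it is bounded uniformly in $\delta$, and it converges to $F$ pointwise on $\Omega\cap\operatorname{supp}\chi_j$. Moreover, as $\delta\to0$,
\begin{equation}\label{eq:almost}
\pm\big(\imag\tilde F^\delta(\lambda)-\imag\lambda\big)\ge-o(1)\langle\lambda\rangle^{-2}\quad\text{uniformly on }\Gamma .
\end{equation}
It suffices to check this for each $F_j^\delta$ on $\Gamma\cap\operatorname{supp}\chi_j$. For $j\ge1$ it follows from \eqref{eq:liminf} and compactness. For $j=0$ we use $\imag\Cau[\nu_\delta]\ge0$, the identity $\imag\Cau[P](k(\lambda))=\imag\lambda$ on $\Gamma$, and the bound $\Cau[P]'=O(|k|^{-2})$. Finally, for fixed $\delta$,
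\[
\tilde F^\delta(\lambda)=-a_\delta\lambda^{-1}+b_\delta\lambda^{-2}+O(\lambda^{-3}),\qquad a_\delta=\rho_0\pm|\nu_\delta| .
\]

\emph{Step 4: correction to a rational function.} The function $\overline\partial\tilde F^\delta=\sum_jF_j^\delta\,\overline\partial\chi_j$ is uniformly bounded and vanishes outside a fixed disc. It tends to $0$ pointwise on $\Omega$, and $K\setminus\Omega\subset\Gamma$ has zero area. We can therefore choose open sets $W_\delta\supset K$ with $\|\overline\partial\tilde F^\delta\|_{L^3(W_\delta)}\to0$. Define
\[
F^\delta(\lambda)=\tilde F^\delta(\lambda)-\frac1{\pi(\lambda+i)^2}\int_{W_\delta}\frac{(s+i)^2\,\overline\partial\tilde F^\delta(s)}{\lambda-s}\,dA(s).
\]
This function is holomorphic near $K$. By H\"older's inequality the integral tends to $0$ uniformly in $\lambda$, so $F^\delta$ also satisfies \eqref{eq:almost}.

Write $F^\delta=-a_\delta(\lambda+i)^{-1}+(\lambda+i)^{-2}Y$. Then $Y$ is holomorphic near $K$ and has a finite limit at infinity. By Theorem \ref{thm:runge} there is a rational function $Y_1$ with $|Y-Y_1|\le\delta$ on $K$. On $\Gamma$ we have $\imag\big(-(\lambda+i)^{-1}\big)\ge|\lambda+i|^{-2}$. So for any $\eta>0$ and all small $\delta$,
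\[
-\frac{a_\delta\pm\eta}{\lambda+i}+\frac{Y_1(\lambda)}{(\lambda+i)^2}
\]
is a barrier of level $a_\delta\pm\eta$.
\end{proof}

Part (A) of Theorem \ref{thm:main} follows from Lemmata \ref{lem:max} and \ref{lem:approx}, applied for both signs with $|\nu|$ close to $N_\pm$.

\subsection{Generic perturbations reach the saturation levels}

For $j\ge1$ let
\[
\mathcal O_j^\pm=\big\{Q\in\Sch_P:\ \pm n(x,t)>N_\pm-1/j\ \text{ for some }x\in\R\text{ and }t>j\big\}.
\]
These sets are open by Theorem \ref{thm:global}. Since $\Sch_P$ is completely metrisable, part (B) follows from Baire's theorem once we show that they are dense.

Fix $Q\in\Sch_P$ and finitely many Schwartz seminorms. By Lemmata \ref{lem:dual} and \ref{lem:breather} there is a breather $\gamma^h$ with $\pm n(0,0)>N_\pm-1/j$. We will place its state at time $-T$ far from the origin. Let $L=e^{\theta T}$, with $\theta>0$ to be chosen, and put $x_0=4L$ and $I=[3L,5L]$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Let $\mathcal B_T$ be the pseudodifferential operator with symbol
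\[
b_T(x,\xi)=\chi\Big(\frac{x-x_0}L\Big)\,b(x-x_0,-T,\xi),
\]
so that $\mathcal B_Te^{i\xi x}=b_T(x,\xi)e^{i\xi x}$. Consider the nonnegative initial data
\[
(1+\mathcal B_T)(\gamma_P+Q)(1+\mathcal B_T)^*=g_T+Q_T,
\]
where $g_T$ comes from $\gamma_P$ and $Q_T$ comes from $Q$.

All derivatives of $b_T$ are $O(e^{-\sigma T})$. Hence $Q_T\to Q$ in $\Sch(\R^2)$. In particular, the trace norm of $\one_IQ_T\one_I$ is $O(L^{-m})$ for every $m$.

The kernel $g_T$ is given by \eqref{eq:breather} with $b_T$ in place of $b$. It is bounded in $\Y$ uniformly in $T$, and on $I\times I$ it coincides with $\gamma^h(x-x_0,y-x_0,-T)$. The difference $g_T-\gamma_P$ decays rapidly in $x-y$, and it vanishes unless $x$ or $y$ lies in $[2L,6L]$. So its chosen seminorms are $O(L^Me^{-\sigma T})$ for some $M\ge1$ independent of $\theta$. Fix $\theta<\sigma/M$. Then $g_T+Q_T-\gamma_P$ belongs to $\Sch_P$ and converges to $Q$ in the chosen seminorms.

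Now apply Lemma \ref{lem:local} to the solution with data $g_T+Q_T$ and to the translated breather. It gives
\[
|\rho(x_0,T)-\gamma^h(0,0,0)|^3\le C_me^{(C_*-m\theta)T}.
\]
For $m>C_*/\theta$ the right side tends to $0$. So the perturbation lies in $\mathcal O_j^\pm$ for large $T$. \qed

\section{Proof of Theorem \ref{thm:eval}}\label{sec:proofeval}

Part (A) is Lemma \ref{lem:bounds}.

\subsection{Geometry of a single loop}

The curve $\Lambda(\R\setminus J)$, closed up at infinity, is a Jordan curve. Let $\Omega'$ be the domain above it. By the argument principle, the number of preimages in $\C_+$ of a point $\lambda\notin\Gamma$ is $\one_{\Omega'}(\lambda)$ plus the winding number of the loop $\Lambda(\overline J)$ about $\lambda$. By Lemma \ref{lem:factor}(i) this number exceeds $1$ somewhere. So the loop is positively oriented and $\Lambda(J)\subset\Omega'$. Hence $\Omega'\setminus\Lambda(J)\subset\Omega\subset\Omega'$.

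Suppose that a point $\Lambda(\xi)$ with $\xi\in J$ were not in $\Omega$. Near it, $\Omega$ would be the image of a half-disc at $\xi$, and would lie on one side of the loop only. But both sides are covered. Therefore $\Omega=\Omega'$ is a Jordan domain.

For $X>0$ the function $k\mapsto\Delta(k,k+X)$ has real zeros only when $X=X_0$. Its number of zeros in $\C_+$ is thus constant on $(0,X_0)$ and on $(X_0,\infty)$. It is zero for large $X$, hence for $X>X_0$, and then for $X=X_0$ by Hurwitz's theorem. Since $P$ is unstable, it is positive on $(0,X_0)$.

\subsection{Proof of (B)}

Let $\varphi$ map $\Omega$ conformally onto $\C_+$ and fix $\infty$. By Carath\'eodory's theorem, $G=\varphi\circ\Lambda$ is continuous on $\overline{\C_+}$ and tends to $\infty$ at $\infty$. It is real on $\R\setminus J$, and $\imag G>0$ on $J$. By Theorem \ref{thm:herglotz} we can normalise $\varphi$ so that
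\[
G=k+\Cau[P_\sharp],\qquad P_\sharp=\tfrac1\pi\imag G|_\R .
\]
The holomorphic functions of $\Lambda$ are exactly the functions $\Theta\circ G$ with $\Theta$ holomorphic on $\C_+$. By Lemma \ref{lem:factor}, $\nu\in\M_\pm$ if and only if $k\mp\Cau[\nu]$ has this form.

In particular $P_\sharp\,d\xi\in\M_-$. For any $\nu\in\M_-$ we have $k+\Cau[\nu]=\Theta\circ G$, where $\imag\Theta\ge0$ and $\Theta(z)/z\to1$ nontangentially. Theorem \ref{thm:herglotz} gives $\imag\Theta(z)\ge\imag z$, and so $\nu\ge P_\sharp\,d\xi$. Hence $N_-=\int P_\sharp\,d\xi$.

Similarly, $\nu\in\M_+$ if and only if $\Cau[P_\sharp]+\Cau[\nu]=\Theta\circ G$ for some $\Theta$. In that case Theorem \ref{thm:herglotz} gives $\Theta=\Cau[\mu]$, with $\mu\ge0$ and $|\mu|=N_-+|\nu|$. Conversely, for any finite $\mu\ge0$ we have $\Cau[\mu]\circ G=\Cau[\tilde\mu]$ with $\tilde\mu\ge0$ and $|\tilde\mu|=|\mu|$. On $J$ the measure $\tilde\mu$ has the continuous density
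\[
\frac1\pi\imag\Cau[\mu](G(\xi))=P_\sharp(\xi)\int_\R\frac{d\mu(s)}{|s-G(\xi)|^2}.
\]
So $\nu=\tilde\mu-P_\sharp\,d\xi$ is positive exactly when the last integral is at least $1$ on $J$. This proves the formula for $N_++N_-$. The bounds \eqref{eq:sandwich} follow from $|s-G|\ge\imag G$ and from taking $\mu$ to be a point mass.

\subsection{Proof of (C)}

We omit the index $j$. The pairs $(\xi_-,\xi_+)$ are zeros of $\Delta$ and stay bounded. The only real zero of $\Delta_*$ is $(\xi_*,\xi_*)$, so $\xi_\pm\to\xi_*$. Also $\Lambda_*''(\xi_*)\ne0$, since its imaginary part is $\pi P_*''(\xi_*)$. Write $\xi_\pm=c\pm a$ and rescale:
\[
\hat\Lambda(z)=\frac{\Lambda(c+az)-\Lambda(\xi_+)}{a^2\Lambda_*''(\xi_*)/2},\qquad \hat G(z)=\frac{G(c+az)-c}a=z+\Cau[\hat P](z).
\]
Here $\hat P\ge0$ is supported in $[-1,1]$ and has mass $N_-/a^2$. The identity $\hat G(1)=\hat G(-1)$ reads $\int\hat P(\xi)(1-\xi^2)^{-1}d\xi=1$, so this mass is at most $1$. Moreover $\hat G=\hat\varphi\circ\hat\Lambda$, where $\hat\varphi$ maps $\hat\Omega=\hat\Lambda(\C_+)$ conformally onto $\C_+$.

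The quotient $\hat\Lambda(z)/(z^2-1)$ is the second divided difference of $\Lambda$ at $\xi_-,\xi_+,c+az$, divided by $\Lambda_*''(\xi_*)/2$. So $\hat\Lambda\to z^2-1$ locally uniformly on $\overline{\C_+}$. Also $|\hat\Lambda|\ge\frac12|z^2-1|$ as long as $c+az$ lies in a small fixed neighbourhood of $\xi_*$. For real $c+az$ outside this neighbourhood, $|\hat\Lambda|\to\infty$ uniformly, because $\Lambda_*$ is injective on $\R$.

It follows that $\partial\hat\Omega=\hat\Lambda(\R\setminus(-1,1))$ eventually avoids any compact subset of $\C\setminus[0,\infty)$. Since $\hat\Lambda(i)\to-2$ and $\C\setminus[0,\infty)$ is connected, every such compact set eventually lies in $\hat\Omega$.

Pass to a subsequence along which $\hat P\,d\xi$ converges weakly to a measure $\nu_\infty$ on $[-1,1]$, and $\hat\varphi$ converges locally uniformly to $\varphi_\infty$ on $\C\setminus[0,\infty)$. Then
\[
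z+\Cau[\nu_\infty](z)=\varphi_\infty(z^2-1),
\]
and $\varphi_\infty$ is injective by Hurwitz's theorem. The function $\Theta(\zeta)=\varphi_\infty(\zeta^2)$ maps $\C_+$ injectively into itself. By the displayed identity it has real boundary values on $\R\setminus\{0\}$, and it equals $\zeta+O(1/\zeta)$ at infinity. Theorem \ref{thm:herglotz} gives $\Theta=\zeta-m/\zeta$ with $m\ge0$, and injectivity forces $m=0$. So $z+\Cau[\nu_\infty]=\sqrt{z^2-1}$ and $|\nu_\infty|=\frac12$. The limit does not depend on the subsequence, and hence $N_-/a^2\to\frac12$.

We have also shown that $\hat G(\xi)\to i\sqrt{1-\xi^2}$ uniformly for $|\xi|\le1-\epsilon$. The images under $\hat\Lambda$ of the two remaining subintervals of $(-1,1)$ are curves in $\hat\Omega$, eventually of diameter at most $3\epsilon$. Apply Theorem \ref{thm:distortion} with base point $-2$, noting that $\hat\varphi(-2)\to i\sqrt2$. It shows that the images of these subintervals under $\hat G$ have diameter $O(\sqrt\epsilon)$. So the convergence is uniform on $[-1,1]$, and \eqref{eq:sandwich} gives $(N_++N_-)/a^2\to1$. Since $a=X_0/2$, the proof is complete. \qed

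\section{Applications}\label{sec:app}

\subsection{The question: how much more likely can a rogue wave become?}

Define the amplification factor of a spectrum by
\[
\mathcal A(P)=1+\frac{N_+(P)}{\rho_0}.
\]
Under the Gaussian closure, the squared envelope at $(x,t)$ exceeds $r\rho_0$ with probability $\exp(-r\rho_0/\rho(x,t))$. A wave of twice the background significant height corresponds to $r=8$. For a regular spectrum and in the limit of small perturbations, Theorem \ref{thm:main} says that modulation instability can raise this probability from $e^{-r}$ to $e^{-r/\mathcal A}$, and no further.

The factor $\mathcal A$ can be bracketed without solving the evolution equation. Any finite set of unstable modes gives a lower bound through the linear programme of Lemma \ref{lem:dual}. Any barrier gives an upper bound, as does \eqref{eq:explicit}.

\subsection{Gaussian spectra and the bifurcation}

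\begin{corollary}[Gaussian spectra]
Let $P(\xi)=\frac{\rho_0}{\sqrt{2\pi}\,s}e^{-\xi^2/2s^2}$, and let $B=\rho_0/s^2$, which is proportional to the squared Benjamin--Feir index. If $B\le1$ then $\mathcal A=1$. If $B>1$ then $P$ is single-loop, and
\[
\mathcal A=1+\tfrac32(B-1)+o(B-1)\quad\text{as }B\to1^+,\qquad \mathcal A=\tfrac\pi2B\,\big(1+o(1)\big)\quad\text{as }B\to\infty .
\]
\end{corollary}

\begin{proof}
By scaling we take $s=1$ and $\rho_0=B$. From $\Cau[P]'=-B-k\,\Cau[P]$ we obtain, for real $\xi$,
\[
\Lambda(\xi)=\xi\big(1-B\,d(\xi)\big)+i\pi P(\xi),\qquad d(\xi)=\int_0^1e^{-\xi^2(1-r^2)/2}dr=1-\frac{\xi^2}3+O(\xi^4).
\]
On $(0,\infty)$ we have $d'<0$, and $d$ decreases from $1$ to $0$. A self-intersection requires $\xi_-=-\xi_+$ and $B\,d(\xi_+)=1$. A real zero of $\Lambda'$ requires $\xi=0$ and $B=1$.

For $B\le1$ the curve is simple, so $\Lambda$ is injective by the argument principle and $N_\pm=0$. For $B>1$ there is one self-intersection. It is transversal, because $\Lambda'(\xi_-)=\overline{\Lambda'(\xi_+)}$ is neither real nor imaginary. The real function $\Lambda'(iy)$ goes from $1-B<0$ to $1$, so it vanishes for some $y>0$. Thus $\Lambda$ is not injective, and $P$ is unstable.

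As $B\to1^+$ we have $X_0^2=4\xi_+^2\sim12(B-1)$. Theorem \ref{thm:eval}(C) gives $N_\pm\sim\frac32(B-1)$.

Now let $B\to\infty$. We have $|\Cau[P]|\le B\int_0^\infty e^{-t^2/2}dt=B\sqrt{\pi/2}=\pi P(0)$. Use \eqref{eq:explicit} with $c=0$ and $r=1$, treating $|\xi|\le\sqrt B$ and $|\xi|>\sqrt B$ separately. This gives $\rho_0+N_+\le(\frac\pi2+o(1))B^2$.

For the lower bound, $\imag\lambda-\imag\varphi(\lambda)$ is harmonic on $\Omega$. It is bounded, since its composition with $\Lambda$ is $\imag\Cau[P]-\imag\Cau[P_\sharp]$. Its boundary values are at most $\pi P(\xi_+)$, which is $o(B)$ because $\xi_+\to\infty$. Hence $\imag G(0)\ge\pi P(0)-o(B)$. By \eqref{eq:sandwich} and $N_-\le B$, we get $N_+\ge(\frac\pi2-o(1))B^2$.
\end{proof}

So the transition is gradual even over infinite time. A barely unstable Gaussian sea cannot build a large excess of variance from small inhomogeneities, however long one waits. By Theorem \ref{thm:eval}(C), the excess near such a threshold is fixed to leading order by the unstable bandwidth alone, whatever the shape of the spectrum. In the opposite limit $s\to0$ the factor $\mathcal A$ diverges. This agrees with the existence of rational rogue waves of increasing height on a plane wave \cite{AAS}.

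\subsection{Other problems}

Our results concern the Alber equation itself, and we make no claim about the accuracy of the Gaussian closure. Theorem \ref{thm:main}(B) is a statement about Baire category. It does not say when or where a given perturbation comes close to $N_+$, and special perturbations may stay below it. We have not proved Theorem \ref{thm:main}(A) for non-regular spectra. Finally, JONSWAP spectra fall within our hypotheses only after smoothing and a high-wavenumber cutoff.

\appendix

\section{Auxiliary lemmata}

\begin{lemma}[Regularity is generic]\label{lem:generic}
Suppose that $\Lambda'\ne0$ on $\R$, and that all self-intersections of $\Lambda|_\R$ are transversal double points. Then $P$ is regular. Such spectra form an open dense set of spectra in the topology of $\Sch(\R)$.
\end{lemma}

\begin{proof}
There is nothing to check at points of $\Omega$. A point of $K\setminus\Omega$ has one or two preimages in $\overline{\C_+}$, and they are real. Since $\Lambda$ is proper, near this point $K$ is the union of the images of half-discs at those preimages. Each image is one side of a smooth arc. By transversality, the sum of the inward unit normals is an admissible direction.

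The zeros of $\Delta$ stay in a bounded set under small changes of $P$, and the hypothesis is $C^1$-open on bounded intervals. This gives openness.

For density, first add a small Gaussian so that $P>0$. Then perturb by finite combinations of real functions $\phi\in C_c^\infty$. For distinct real $\xi_1,\xi_2,\xi_3$, the maps $\phi\mapsto\Cau[\phi]'(\xi_1)$ and $\phi\mapsto(\Cau[\phi](\xi_j))_{j\le3}$ are onto $\C$ and $\C^3$. Indeed, their real and imaginary parts are linearly independent distributions. The parametric transversality theorem removes first the zeros of $\Lambda'$, and then the tangencies and triple points.
\end{proof}

\section{Background results}

\begin{theorem}[Herglotz representation \cite{Donoghue}]\label{thm:herglotz}
Let $G$ be holomorphic on $\C_+$ with $\imag G\ge0$. Then
\[
G(k)=\alpha k+\beta+\int_\R\Big(\frac1{\xi-k}-\frac\xi{1+\xi^2}\Big)d\nu(\xi).
\]
Here $\beta\in\R$, the number $\alpha\ge0$ is the nontangential limit of $G(k)/k$ at infinity, and $\pi\nu\ge0$ is the weak boundary value of $\imag G$. If $kG(k)$ is bounded along a nontangential path to infinity, then $\nu$ is finite, $G=\Cau[\nu]$, and $-kG(k)\to|\nu|$ nontangentially.
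\end{theorem}

\begin{theorem}[Rational approximation]\label{thm:runge}
Let $K\subsetneq\C$ be closed. Let $Y$ be holomorphic on an open set $W\supset K$, with a finite limit as $\lambda\to\infty$ in $W$. Then $Y$ is a uniform limit on $K$ of rational functions with no poles in $K\cup\{\infty\}$.
\end{theorem}

To see this, extend $Y$ continuously to the sphere from a smaller closed neighbourhood of $K$. By Arens' lemma \cite[\S II.1]{Gamelin}, a continuous function on the sphere that is holomorphic on an open set is a uniform limit of continuous functions holomorphic on that set and near any one prescribed point. Take this point to be $\infty$ and apply Runge's theorem.

\begin{theorem}[Distortion of diameters {\cite[Ch.~11]{Pommerenke}}]\label{thm:distortion}
Let $\varphi$ map a domain $W\subsetneq\C$ conformally onto the unit disc, with $\varphi(z_0)=0$. There is an absolute constant $C$ such that every curve $E\subset W$ satisfies
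\[
\operatorname{diam}\varphi(E)\le C\big(\operatorname{diam}E/\operatorname{dist}(z_0,\partial W)\big)^{1/2}.
\]
\end{theorem}

\begin{theorem}[Powers--St{\o}rmer inequality \cite{PS}]\label{thm:PS}
For bounded nonnegative operators $S_1,S_2$, the quantity $\|S_1-S_2\|_{HS}^2$ is at most the trace norm of $S_1^2-S_2^2$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AAS} N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, \emph{Rogue waves and rational solutions of the nonlinear Schr\"odinger equation}, Phys. Rev. E 80 (2009), 026601.

\bibitem{Alber} I. E. Alber, \emph{The effects of randomness on the stability of two-dimensional surface wavetrains}, Proc. R. Soc. Lond. A 363 (1978), 525--546.

\bibitem{A26} A. Athanassoulis, \emph{Global solutions for the Alber equation in $H^1\mathfrak S^1(\mathbb T)$}, arXiv:2604.16998.

\bibitem{AAPS} A. G. Athanassoulis, G. A. Athanassoulis, M. Ptashnyk and T. Sapsis, \emph{Strong solutions for the Alber equation and stability of unidirectional wave spectra}, Kinet. Relat. Models 13 (2020); arXiv:1808.05191.

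\bibitem{AKK} A. Athanassoulis, F. Karakatsani and I. Kyza, \emph{A second-order-in-time scheme for the von Neumann equation with singular self-interaction and simulation of the onset of instability}, arXiv:2506.06879.

\bibitem{BT} M. Bertola and A. Tovbis, \emph{Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 354 (2017).

\bibitem{BM} G. Biondini and D. Mantzavinos, \emph{Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{BHS} A. Borie, S. Hadama and J. Sabin, \emph{Scattering for the positive density Hartree equation}, arXiv:2504.19552.

\bibitem{CHP} T. Chen, Y. Hong and N. Pavlovi\'c, \emph{Global well-posedness of the NLS system for infinitely many fermions}, Arch. Ration. Mech. Anal. 224 (2017).

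\bibitem{Donoghue} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{DMKM} B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever and V. G. Makhankov, \emph{Exact solutions of the time-dependent Schr\"odinger equation with self-consistent potentials}, Sov. J. Part. Nucl. 19 (1988).

\bibitem{Gamelin} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{GT} J. Gibbons and S. P. Tsarev, \emph{Conformal maps and reductions of the Benney equations}, Phys. Lett. A 258 (1999).

\bibitem{KSS} B. Konopelchenko, J. Sidorenko and W. Strampp, \emph{$(1+1)$-dimensional integrable systems as symmetry constraints of $(2+1)$-dimensional systems}, Phys. Lett. A 157 (1991).

\bibitem{LS} M. Lewin and J. Sabin, \emph{The Hartree equation for infinitely many particles I. Well-posedness theory}, Comm. Math. Phys. 334 (2015), 117--170.

\bibitem{Manakov} S. V. Manakov, \emph{On the theory of two-dimensional stationary self-focusing of electromagnetic waves}, Sov. Phys. JETP 38 (1974).

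\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.

\bibitem{Penrose} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960).

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{PS} R. T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).

\bibitem{Ribal} A. Ribal, A. V. Babanin, I. Young, A. Toffoli and M. Stiassnie, \emph{Recurrent solutions of the Alber equation initialized by Joint North Sea Wave Project spectra}, J. Fluid Mech. 719 (2013), 314--344.

\bibitem{SRA} M. Stiassnie, A. Regev and Y. Agnon, \emph{Recurrent solutions of Alber's equation for random water-wave fields}, J. Fluid Mech. 598 (2008).

\bibitem{Zakharov} V. E. Zakharov, \emph{Benney equations and quasiclassical approximation in the method of the inverse problem}, Funct. Anal. Appl. 14 (1980).

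\bibitem{ZLY} G. Zhang, L. Ling and Z. Yan, \emph{Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations}, arXiv:2012.15603.

\end{thebibliography}

\end{document}
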